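\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Grand Schnyder woods in $d$ graph searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grand-Schnyder woods were introduced by Bernardi, Fusy and Liang as a common
generalization of Schnyder woods and transversal structures. Their main theorem
states that a $d$-map carries such a structure exactly when it has no
non-facial cycle shorter than $d$, that one can then be found in linear time
for fixed $d$, and that four descriptions of these structures are equivalent.

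We give a short, self-contained proof of the whole theorem. The structure is
obtained from a trivial flow by $d$ applications of one lemma, each of which
traverses a spanning tree and its dual. The proof inserts no gadgets in the
faces and does not assume the existence of Schnyder woods. The algorithm runs
in time $O(dn)$ on a map with $n$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Schnyder proved in 1989 that the inner edges of a simple plane triangulation
can be split into three trees obeying a local rule at each vertex. He used
these \emph{Schnyder woods} to characterize planarity by order dimension, and
to draw planar graphs on small grids~\cite{Sch89,Sch90}. Other classes of maps
were later found to carry similar structures. Triangulations of the square
without separating triangles have the \emph{regular edge-labelings} of
He~\cite{He}, also called \emph{transversal structures}~\cite{Fusy}, which are
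computable in linear time~\cite{KH}. The $d$-angulations of girth $d$ have the
\emph{Schnyder decompositions} of Bernardi and Fusy~\cite{BF}, whose existence
was first derived from a cut criterion, without a linear-time algorithm.

Bernardi, Fusy and Liang~\cite{BFL} showed that all of these are instances of
\emph{$d$-grand-Schnyder structures}, and applied the case $d=4$ to graph
drawing~\cite{Census}. Their main theorem says which maps admit a
$d$-grand-Schnyder structure, computes one in linear time for fixed $d$, and
identifies four incarnations of the notion.

Most of the difficulty lies in the construction. The proof
in~\cite[Sec.~11]{BFL}, which is the only one we know of, is an induction on
$d$ whose base case is Schnyder's theorem. To pass from $d$ to $d+1$, the faces
of degree $d+1$ are filled with a gadget depending on the parity of $d$, and a
new outer face is chosen. An orientation of the enlarged map is then carried
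back through a chain of auxiliary maps. Multiple edges are handled separately.
When the induction is unrolled, a face of degree $d$ becomes at least $d!/6$
triangles.

In this article we reprove the theorem while keeping the map fixed. We view the
structure as a flow between the vertices, edges and faces of the map, and reach
it from a trivial flow in $d$ rounds. A face $f$ starts as a source emitting
$\deg(f)$ units, and loses one unit per round. When it has nothing left to
emit, it is turned into a sink. Each round is justified by two lemmas. The
first (Lemma~\ref{lem:round}) updates the flow provided that no directed cut
has weight zero. The second (Lemma~\ref{lem:cut}) checks this proviso with the
Euler relation. The running time is $O(dn)$, so that its dependence on $d$ is
linear instead of factorial.

Several ingredients come from earlier work. The idea of raising the parameter
by one with the help of a spanning tree and its dual is due to~\cite{BFL}. So
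are the bijections between the incarnations, and the counting arguments behind
Lemmas~\ref{lem:edge} and~\ref{lem:boundary}; we prove all of these again, so
that no result of~\cite{BFL} is assumed. The matching of vertices and faces
with edges used in Lemma~\ref{lem:round} is that of Temperley's
bijection~\cite{KPW}. The index appearing in that lemma is modeled on
Banchoff's~\cite{Ban}, and canceling matched cells is a familiar device of
discrete Morse theory~\cite{For}. Our contribution is the sequence of flow
problems of Section~\ref{sec:rounds}, together with the two lemmas which solve
it.

The plan of the article is the following. Sections~\ref{sec:notation}
and~\ref{sec:incarnations} contain the definitions. In Section~\ref{sec:main}
we state the theorem and relate labelings to orientations. Woods are treated in
Section~\ref{sec:woods}. The existence proof and the algorithm are in
Section~\ref{sec:existence}, and Section~\ref{sec:conclusion} gathers some
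remarks.

\section{Notation and background}\label{sec:notation}

A \emph{plane map} is a connected graph embedded in the plane. Loops and
multiple edges are allowed, and incidences are always counted with
multiplicity. The unbounded face, and the vertices and edges on its contour,
are \emph{outer}; all others are \emph{inner}. A \emph{corner} is the sector
between two consecutive half-edges at a vertex, and it is inner if its face is.
The degree $\deg(f)$ of a face is its number of corners.

Let $d\geq 3$. A \emph{$d$-map} is a plane map whose inner faces have degree at
most $d$, and whose outer contour is a simple cycle $v_1,\ldots,v_d$, listed
clockwise. It is \emph{$d$-adapted} if each simple cycle of length less than
$d$ is the contour of a face. Throughout, $G$ is a $d$-map, and $V,E,F$ are its
sets of \emph{inner} vertices, edges and faces. The Euler relation reads
\[|V|-|E|+|F|=1,\]
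and it holds likewise for the vertices, edges and faces strictly inside any
simple cycle. For $f\in F$ we put $\mu(f)=d-\deg(f)$. Labels, colors and
indices of outer vertices are taken modulo~$d$.

Each edge gives two opposite \emph{arcs} $a$ and $-a$, which are inner or outer
as the edge is. We write $f_a$ for the face on the left of $a$. At the initial
vertex of $a$, we let $c_a$ be the corner on the left of $a$, and $c_a^+$ the
corner on its right. At the terminal vertex, we let $c_a^-=c_{-a}^+$ be the
corner on the left of $a$. Thus $c_a^+$ follows $c_a$ clockwise around a
vertex, and if $f_a$ is inner then $c_a$ follows $c_a^-$ clockwise around
$f_a$. Each inner corner is $c_a$ for a unique arc $a$, which is either an
inner arc or one of the $d$ outer arcs $(v_i,v_{i-1})$.

A \emph{weighted orientation} gives each arc a weight in
$\mathbb N=\{0,1,\ldots\}$. The weight of an edge is the total weight of its
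two arcs, and the weight of a vertex is the total weight of the arcs leaving
it.

\section{Incarnations of grand-Schnyder structures}\label{sec:incarnations}

In this section we restate the four definitions of~\cite[Sec.~3]{BFL} in the
above notation. We abbreviate ``$d$-grand-Schnyder'' to ``$d$-GS''.

\subsection{Corner labelings}
Let $\la$ assign a label in $\mathbb Z/d\mathbb Z$ to each inner corner. The
\emph{jump} from $c$ to $c'$ is the representative of $\la(c')-\la(c)$ in
$\{0,\ldots,d-1\}$. When $f_a$ is inner, $\de(a)$ denotes the jump from $c_a^-$
to $c_a$. When $a$ is inner, $\eps(a)$ denotes the jump from $c_a$ to $c_a^+$.
For $v\in V$, $f\in F$ and $e=\{a,-a\}\in E$, let
\[
S(v)=\sum_{a\text{ leaving }v}\eps(a),\qquad
S(f)=\sum_{a:\,f_a=f}\de(a),\qquad
S(e)=\de(a)+\eps(a)+\de(-a)+\eps(-a).
\]
Each of these sums follows a closed sequence of corners, hence is a multiple
of~$d$.

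\begin{definition}
We call $\la$ a \emph{$d$-GS labeling} if the following hold.
\begin{itemize}
\item[(L0)] The inner corners at $v_i$ are labeled $i$, for each $i$.
\item[(L1)] $S(v)=d$ for all $v\in V$, and $S(f)=d$ for all $f\in F$.
\item[(L2)] $\de(a)>0$ whenever $f_a$ is inner.
\item[(L3)] $\de(a)+\eps(a)>\mu(f_a)$ for every inner arc $a$.
\end{itemize}
We call $\la$ a \emph{pre-labeling} if it satisfies (L0), and $S(v)=d$ for all
$v\in V$.
\end{definition}

\begin{lemma}\label{lem:edge}
A pre-labeling satisfies \textup{(L1)} and \textup{(L2)} if and only if it
satisfies
\begin{itemize}
\item[(E)] $\de(a)>0$ for every inner arc $a$, and $S(e)=d$ for all $e\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
By (L0), $\eps$ vanishes on the inner arcs leaving outer vertices. Adding up
all the jumps in two ways therefore gives
\begin{equation}\label{eq:jumps}
\sum_{v\in V}S(v)+\sum_{f\in F}S(f)
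=\sum_{e\in E}S(e)+\sum_{i=1}^d\de(v_i,v_{i-1}).
\end{equation}
Also $\de(v_i,v_{i-1})=1$ by (L0). Hence (E) implies (L2), and the Euler
relation turns~\eqref{eq:jumps} into $\sum_{f}(S(f)-d)=\sum_{e}(S(e)-d)$. Under
(L2) all terms of both sums are non-negative. So those on the left all vanish
if and only if those on the right do.
\end{proof}

\subsection{Woods}
Given sets of arcs $W_1,\ldots,W_d$, we say that an arc has \emph{color} $i$ if
it lies in~$W_i$.

\begin{definition}
The tuple $(W_1,\ldots,W_d)$ is a \emph{$d$-GS wood} if the following hold for
all $i$.
\begin{itemize}
\item[(W0)] (a) No arc of color $i$ leaves $v_i$. Exactly one arc of color $i$,
denoted by $a_i(v)$, leaves each other vertex $v$, and
$a_i(v_k)=(v_k,v_{k+1})$ for $k\neq i$. By convention,
$a_i(v_i)=(v_i,v_{i-1})$.\\
(b) No inner arc of color $i$ ends at $v_i$ or $v_{i+1}$.
\item[(W1)] At an inner vertex $v$, the arcs $a_1(v),\ldots,a_d(v)$ are in
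weakly clockwise order, and do not all coincide.
\item[(W2)] An arc of color $i$ ending at an inner vertex $v$ lies strictly
between $a_{i+1}(v)$ and $a_{i-1}(v)$.
\item[(W3)] Let $a$ be an inner arc from $u$ to $v$ which either has color $i$,
or has no color and lies clockwise between $a_i(u)$ and $a_{i+1}(u)$. Let
$t=\mu(f_{-a})+1-\#\{\text{colors of }{-a}\}$. If $t\geq 1$, then $a$ lies
strictly between $a_{i+t}(v)$ and $a_i(v)$.
\end{itemize}
\end{definition}

Since an arc may have several colors, the word ``between'' needs a convention.
Draw $d$ distinct rays at $v$, numbered clockwise, with ray $i$ running along
$a_i(v)$. An arc $a$ ending at $v$ lies \emph{strictly between} $a_p(v)$ and
$a_q(v)$ if $-a$ differs from both, and is met when turning clockwise from ray
$p$ to ray $q$. The case $p\equiv q \pmod d$ only arises in (W3) when
$\deg(f_{-a})=1$, and the meaning given to it will play no role.

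\subsection{Marked orientations}
\begin{definition}
A \emph{$d$-GS marked orientation} consists of a weighted orientation $\om$ of
$G$, and a number $m(c)\in\mathbb N$ of \emph{marks} at each inner corner $c$,
such that the following hold.
\begin{itemize}
\item[(M0)] Outer arcs have weight $0$, and $\om(a)=m(c_a)=\mu(f_a)$ for every
inner arc $a$ leaving an outer vertex.
\item[(M1)] Each inner face $f$ contains $\mu(f)$ marks.
\item[(M2)] Each inner edge has weight $d-2$. Each inner vertex has weight $d$
plus the number of marks in its corners.
\item[(M3)] $\om(a)\geq\mu(f_a)$ for every inner arc $a$.
\end{itemize}
\end{definition}

\subsection{Angular orientations}
The \emph{angular map} $G^+$ is obtained by adding a \emph{star vertex} $v_f$
in each inner face $f$, and a \emph{star edge} from $v_f$ to each corner of $f$.

\begin{definition}
A \emph{$d$-GS angular orientation} is a weighted orientation of $G^+$ such
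that the following hold.
\begin{itemize}
\item[(A0)] All arcs leaving $v_i$ have weight $0$, except possibly the star
arc in the corner $c_{(v_i,v_{i-1})}$.
\item[(A1)] The star vertex $v_f$, and each star edge at $v_f$, has weight
$\mu(f)$.
\item[(A2)] Each vertex in $V$ has weight $d$. Each edge in $E$ has weight
$d-2-\mu(f)-\mu(f')$, where $f,f'$ are the faces of $G$ on its two sides.
\end{itemize}
\end{definition}

\section{Main result}\label{sec:main}

The following is~\cite[Theorem~4.1]{BFL}, with a time bound which is uniform
in~$d$.

\begin{thm}\label{thm:main}
Let $d\geq 3$, and let $G$ be a $d$-map with $n$ vertices.
\begin{enumerate}
\item The sets of $d$-GS woods, labelings, marked orientations and angular
orientations of $G$ are in bijection with one another.
\item These sets are non-empty if and only if $G$ is $d$-adapted.
\item In that case, an element of each set can be computed in $O(dn)$
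operations, where the implied constant is absolute.
\end{enumerate}
\end{thm}

We give two of the three bijections here, and the third in
Section~\ref{sec:woods}. Parts (2) and (3) are proved in
Section~\ref{sec:existence}.

\begin{prop}\label{prop:angular}
The $d$-GS marked orientations of $G$ are in bijection with its $d$-GS angular
orientations.
\end{prop}

\begin{proof}
This is a change of variables. Give each inner arc $a$ of $G$ the new weight
$\om(a)-\mu(f_a)$. For a corner $c$ of an inner face $f$, give weight $m(c)$ to
the star arc from $v_f$ to $c$, and weight $\mu(f)-m(c)$ to its opposite. Then
(M1) becomes (A1), and makes these last weights non-negative. Condition (M3)
says that the new weights on $G$ are non-negative, and (M0) becomes (A0). The
new weight of $v\in V$ is the sum of $\om(a)-m(c_a)$ over the arcs $a$ of $G$
leaving $v$, so (M2) becomes (A2).
\end{proof}

\begin{prop}\label{prop:marked}
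The formulas
\[
m(c_a)=\de(a)-1\quad(f_a\text{ inner}),\qquad
\om(a)=\de(a)+\eps(a)-1\quad(a\text{ inner}),
\]
with weight $0$ on outer arcs, define a bijection from the $d$-GS labelings of
$G$ to its $d$-GS marked orientations.
\end{prop}

\begin{proof}
Under these formulas, $m\geq 0$ is (L2), Condition (M1) is $S(f)=d$, Condition
(M2) is $S(e)=S(v)=d$, and (M3) is (L3). Hence, by Lemma~\ref{lem:edge}, a
$d$-GS labeling gives a pair satisfying (M1)--(M3). If an inner arc $a$ leaves
an outer vertex, then $\eps(a)=0$, so that
$\mu(f_a)\leq\om(a)=m(c_a)\leq\mu(f_a)$. This is (M0).

Conversely, take a $d$-GS marked orientation, and solve the formulas for
$\de$ and $\eps$. We must show that these numbers are the jumps of a unique
labeling satisfying (L0). We have $\de\geq 1$. For an inner arc,
$\eps(a)=\om(a)-m(c_a)\geq0$ by (M1) and (M3), and $\de(a)+\eps(a)\leq d-1$ by
(M2). By (M0), $\eps$ vanishes on the inner arcs leaving outer vertices,
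so~\eqref{eq:jumps} holds. All the sums $S$ are equal to $d$, so the $d$
positive integers $\de(v_i,v_{i-1})$ add up to $d$, and are equal to~$1$. In
particular, all values of $\de$ and $\eps$ lie in $\{0,\ldots,d-1\}$.

Now draw an edge from $c_a^-$ to $c_a$ with increment $\de(a)$, and an edge
from $c_a$ to $c_a^+$ with increment $\eps(a)$, whenever these numbers are
defined. This gives a connected plane graph on the inner corners. Its bounded
faces surround the elements of $V\cup E\cup F$, and each is bounded by a
directed cycle of total increment $d$. So the increments are, modulo $d$, the
differences of a labeling, which is unique up to an additive constant. By the
previous paragraph, exactly one choice of the constant gives (L0).
\end{proof}

\section{Proof of the bijection between woods and labelings}\label{sec:woods}

Given a tuple satisfying (W0a) and (W1), give the label $i$ to the inner
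corners lying between rays $i-1$ and $i$ at their vertex. No inner arc carries
all $d$ rays, so $\eps(a)$ is the number of colors of $a$, and we get a
pre-labeling. This is a bijection onto the pre-labelings. Its inverse gives an
inner arc $a$ the $\eps(a)$ consecutive colors starting from $\la(c_a)$, and
colors the outer arcs as (W0a) prescribes.

\begin{prop}\label{prop:woods}
Under this bijection, the $d$-GS woods correspond to the $d$-GS labelings.
\end{prop}

\begin{proof}
To an inner arc $a$ we attach the cyclic interval
\[J(a)=\{\la(c_a),\la(c_a)+1,\ldots,\la(c_a)+\eps(a)\}.\]
The jump from the last element of $J(a)$ to the first element of $J(-a)$ is
$\de(-a)$. Hence (E) says exactly that $J(a)\cap J(-a)=\emptyset$ for every
inner arc $a$. Moreover, an inner arc $a$ ending at $v$ lies strictly between
$a_p(v)$ and $a_q(v)$, where $p\not\equiv q$, if and only if
$J(-a)\subseteq\{p+1,\ldots,q\}$. The remaining conditions on woods thus read
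as follows.
\begin{itemize}
\item (W0b) and (W2): if an inner arc $a$ has color $i$, then $J(-a)$ avoids
$\{i,i+1\}$.
\item (W3): for $a,i,t$ as in that condition, $J(-a)$ avoids
$\{i+1,\ldots,i+t\}$.
\end{itemize}

If $a$ has a color, then $J(a)$ is the union of the pairs $\{i,i+1\}$ over its
colors. So the first condition says that $J(a)\cap J(-a)=\emptyset$ on every
inner edge having a color. On an inner edge without colors, choose the arc $a$
so that $\deg(f_{-a})\geq2$, which is possible since $G$ is not a single loop.
Then $1\leq t<d$ and $J(a)=\{i+1\}$ in (W3), so again
$J(a)\cap J(-a)=\emptyset$. Thus every wood satisfies (E), and conversely (E)
implies (W0b) and (W2).

By Lemma~\ref{lem:edge}, it remains to show that (W3) and (L3) are equivalent
under (E). Note that (E) excludes faces of degree $1$. Fix an inner arc $a$,
and let $j$ be the last element of $J(a)$. The indices $i$ to which (W3)
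applies all satisfy $i+1\in J(a)$, and $i=j-1$ is one of them. The interval
$J(-a)$ avoids $J(a)$ and starts at $j+\de(-a)$. Hence (W3) holds for $a$ if
and only if $t\leq\de(-a)$. Since $t=\mu(f_{-a})+1-\eps(-a)$, this is (L3) for
the arc $-a$.
\end{proof}

\section{Proof of the existence theorem}\label{sec:existence}

We work with marked orientations. A single count shows that adaptedness is
necessary, and that Condition (M0) can be ignored during the construction.

\begin{lemma}\label{lem:boundary}
Suppose that $(\om,m)$ satisfies \textup{(M1)--(M3)}, and that $\om$ vanishes
on outer arcs. Then $G$ is $d$-adapted. Moreover, $(\om,m)$ can be turned into
a $d$-GS marked orientation in time linear in the number of edges.
\end{lemma}

\begin{proof}
Let $C$ be a simple cycle, of length $\ell$, which is not the contour of an
inner face. Let $A$ be the set of arcs strictly inside $C$ which start on $C$.
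Let $K$ be the set of corners inside $C$ at vertices of $C$, and let $Q$ be the
set of faces having a corner in $K$. Every $f\in Q$ is $f_a$ for some $a\in A$:
follow its contour from a corner in $K$, keeping $f$ on the left, and take the
first arc which is not on $C$.

Let $\mathbf v,\mathbf e,\mathbf f$ count the vertices, edges and faces
strictly inside $C$. By (M1) there are $d\,\mathbf f-2\mathbf e-\ell$ marks
inside $C$. Computing the total weight inside $C$ from (M2) in two ways, we get
\[
(d-2)\,\mathbf e=\sum_{a\in A}\om(a)+d\,\mathbf v
+(d\,\mathbf f-2\mathbf e-\ell)-\sum_{c\in K}m(c).
\]
The Euler relation, followed by (M3) and (M1), now gives
\[
\ell-d=\sum_{a\in A}\om(a)-\sum_{c\in K}m(c)
\ \geq\ \sum_{a\in A}\mu(f_a)-\sum_{f\in Q}\mu(f)\ \geq\ 0.
\]
So $G$ is $d$-adapted.

If $G$ has no inner edge, then (M0) already holds. Otherwise take for $C$ the
outer cycle, so that both inequalities are equalities. This means that
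$\om(a)=\mu(f_a)$ for all $a\in A$, that all marks of the faces in $Q$ lie in
$K$, and that each $f\in Q$ with $\mu(f)>0$ is $f_a$ for a unique $a\in A$.
Move all marks of such a face to the corner $c_a$. No inner vertex is affected,
and (M0) now holds.
\end{proof}

\subsection{A preview of the construction}
Conditions (M1)--(M3) describe a flow. For each inner arc $a$, let the edge of
$a$ send $\om(a)-\mu(f_a)$ units to the initial vertex of $a$. For each inner
corner $c$, let the vertex of $c$ send $m(c)$ units to the face of $c$. Then
(M3) is a non-negativity condition, while (M1) and (M2) prescribe the net
outflow of each element of $V\cup E\cup F$. For instance, a face has net
outflow $\deg(f)-d$.

We will replace $d$ by a parameter $k$ growing from $0$ to $d$. As long as
$k<\deg(f)$, the face $f$ has to emit flow, and we let it send this flow to its
edges. For $k=0$ the solution is then obvious: every face sends one unit to
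each of its edges. Increasing $k$ by one turns out to lower each prescribed
outflow by a local Euler characteristic, which we call the index. We first
explain how to carry out such a change.

\subsection{Subtracting the index from a flow}
We now consider plane maps with directed edges. To distinguish them from $G$,
we speak of their \emph{nodes} and \emph{arrows}. Such a map $H$ is a
\emph{diamond map} if its outer contour is a simple cycle, and the contour of
each inner face consists of two directed paths of length $2$ with a common
origin and a common end. This end is the \emph{sink} of the face. The
\emph{index} of a node $x$ is
\[
\ind(x)=1-\#\{\text{arrows with head }x\}+\#\{\text{inner faces with sink }x\}.
\]
A \emph{flow} $w$ gives each arrow a weight in $\mathbb N$. Its \emph{outflow}
$\partial w(x)$ is the total weight of the arrows leaving $x$, minus that of
the arrows entering $x$. Functions on nodes are extended to sets of nodes by
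summation.

A \emph{source set} is a non-empty set $X$ of inner nodes such that no arrow
enters $X$ from outside, and both $X$ and its complement induce connected
subgraphs. For such a set, $\partial w(X)$ is the total weight of the arrows
leaving $X$.

\begin{lemma}\label{lem:round}
Let $w$ be a flow on a diamond map $H$, such that $\partial w(X)>0$ for every
source set $X$. Then one can compute, in time linear in the size of $H$, a flow
$w'$ such that $\partial w'(x)=\partial w(x)-\ind(x)$ for every inner node $x$.
\end{lemma}

\begin{proof}
We grow a tree $T$ by a graph search, starting from the outer cycle minus one
arrow. An arrow with exactly one end in $T$ may be added to $T$ if it points
away from $T$, or if it has positive weight. The search reaches every node.
Otherwise, let $X$ be a connected component of the subgraph induced by the
unreached nodes. Its complement is connected, since every other component is
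attached to $T$. All arrows between $X$ and its complement leave $X$ and have
weight $0$. So $X$ is a source set with $\partial w(X)=0$, a contradiction.

For an inner node $x$, let $t_x$ be the arrow by which $x$ was reached. The
arrows outside $T$ are dual to a spanning tree of the dual map, which we root
at the outer face. For an inner face $q$, let $t_q$ be the arrow separating $q$
from its parent in this dual tree. Every arrow outside the initial outer path
occurs exactly once among the $t_x$ and the $t_q$. We modify $w$ as follows.
\begin{itemize}
\item For each inner node $x$: if $t_x$ leaves $x$, subtract $1$ from its
weight.
\item For each inner face $q$: if $t_q$ is the first arrow of one of the two
paths bounding $q$, add $1$ to the weight of the second arrow of that path.
\end{itemize}
The weights stay non-negative, by the rule of the search.

The operation for $x$ transfers one unit of outflow from $x$ to the head of
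$t_x$. The operation for $q$ transfers one unit of outflow from the sink of $q$
to the head of $t_q$. Both statements remain true when the operation does
nothing, because the two nodes then coincide. Hence an inner node gains one
unit for each arrow of which it is the head, loses one unit for itself, and
loses one unit for each face of which it is the sink. Its outflow thus
decreases by its index.
\end{proof}

\subsection{The $d$ rounds}\label{sec:rounds}
From now on $G$ is $d$-adapted. We will use this hypothesis in the following
form.

\begin{lemma}\label{lem:perimeter}
Let $R$ be a set of inner faces containing both sides of some edge $e$. Then at
least $d$ edges have exactly one side in $R$.
\end{lemma}

\begin{proof}
These edges form a subgraph with even degrees, hence an edge-disjoint union of
simple cycles. A generic curve from the middle of $e$ to the outer face crosses
this subgraph an odd number of times. So one of the cycles has $e$ strictly
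inside. That cycle is either non-facial or the outer cycle, and thus has length
at least $d$.
\end{proof}

Let $0\leq k\leq d$. At stage $k$, an inner face $f$ is \emph{large} if
$\deg(f)>k$, and \emph{small} otherwise. We define a directed plane map $H_k$,
whose nodes are all the vertices, all the edges, and the inner faces of $G$.
Its arrows, shown in Figure~\ref{fig:faces}, go
\begin{itemize}
\item from each edge to its two ends,
\item from each large face to each of its edges (one arrow per side of the
face),
\item to each small face from each of its vertices (one arrow per corner of the
face).
\end{itemize}
Thus $H_0$ is an orientation of the usual superimposition of $G$ and its dual
(see e.g.~\cite{Fel}), without the node of the outer face.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  ver/.style={circle,fill,inner sep=1.8pt},
  edg/.style={circle,draw,inner sep=1.6pt},
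  fac/.style={draw,inner sep=2.8pt}]
\foreach \s/\x in {L/0,S/5}{
  \begin{scope}[xshift=\x cm]
  \node[fac] (\s f) at (0,0) {};
  \foreach \i in {0,...,3}{
    \node[ver] (\s v\i) at ({45+90*\i}:1.556) {};
    \node[edg] (\s e\i) at ({90*\i}:1.1) {};}
  \foreach \i/\j in {0/3,1/0,2/1,3/2}{
    \draw[->] (\s e\i)--(\s v\i);
    \draw[->] (\s e\i)--(\s v\j);}
  \end{scope}}
\foreach \i in {0,...,3}{
  \draw[->] (Lf)--(Le\i);
  \draw[->] (Sv\i)--(Sf);}
\end{tikzpicture}
\caption{The map $H_k$ in a large face (left) and in a small face (right).
Vertices, edges and faces of $G$ are drawn as black dots, white dots and
squares.}
\label{fig:faces}
\end{figure}

A large face is cut into one diamond per corner, whose sink is the vertex of
that corner. A small face $f$ is cut into one diamond per side, whose sink is
$f$. So $H_k$ is a diamond map, with set of inner nodes $V\cup E\cup F$. The
table below gives its index $\ind_k$, and defines the outflow $b_k$ that we aim
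for at stage $k$. In the row of an edge or vertex $x$, the sums run over the
\emph{small} faces $f$ incident to $x$, with multiplicity, and $s(x)$ is their
number of terms.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
x & \ind_k(x) & b_k(x) & b_k(x)+k\ind_k(x)\\ \hline
f\in F & 1 & \deg(f)-k & \deg(f)\\
e\in E & s(e)-1 & k-2-\sum\,(k-\deg(f)) & -2+\sum\,\deg(f)\\
v\in V & 1-s(v) & -k+\sum\,(k-\deg(f)) & -\sum\,\deg(f)
\end{array}
\]
The faces which become small at stage $k+1$ contribute $0$ to the sums defining
$b_{k+1}$. Hence
\begin{equation}\label{eq:step}
b_{k+1}=b_k-\ind_k.
\end{equation}

\begin{lemma}\label{lem:cut}
If $0\leq k<d$, then $b_k(X)>0$ for every source set $X$ of $H_k$.
\end{lemma}

\begin{proof}
Recall that if $X$ contains the head of an arrow, then it contains its tail. If
$X$ contains no edge of $G$, then it contains no vertex, hence no small face.
So it consists of large faces, and $b_k(X)>0$. We now assume that
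$X\cap E\neq\emptyset$, and let $R$ be the set of faces incident to an edge in
$X$.

The arrows with head in $X$ are exactly the arrows of the connected plane map
induced by $X$. The diamonds with sink in $X$ are among the inner faces of that
map. So $\ind_k(X)\leq1$ by the Euler relation, and the last column of the
table gives
\[
b_k(X)+k\ \geq\ b_k(X)+k\ind_k(X)=\sum_{f\in F}n_f\deg(f)-2|X\cap E|.
\]
Here $n_f=\mathbf 1_{f\in X}$ if $f$ is large, and
$n_f=\mathbf 1_{f\in X}+p_f-q_f$ if $f$ is small, where $p_f$ and $q_f$ count
the occurrences of edges of $X$ and of vertices of $X$, respectively, along the
contour of $f$.

We claim that $n_f\geq0$ for all $f$, and that $n_f\geq1$ for $f\in R$. This is
clear for large faces, since a large face in $R$ belongs to $X$. Let $f$ be
small. Along its contour, each vertex in $X$ is preceded and followed by edges
in $X$. Hence $p_f\geq q_f$, with equality only if $X$ contains nothing or
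everything of the contour. In the first case $f\notin R$. In the second case
all neighbors of the node $f$ are in $X$. The complement of $X$ is connected
and contains the outer nodes, so $f\in X$. This proves the claim.

The edges in $X$ have both sides in $R$. So the claim and
Lemma~\ref{lem:perimeter} give
\[
b_k(X)+k\ \geq\ \sum_{f\in R}\deg(f)-2|X\cap E|\ \geq\ d\ >\ k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:angular}, \ref{prop:marked}
and~\ref{prop:woods}, and the necessity in part (2) follows from
Lemma~\ref{lem:boundary}. Let $G$ be $d$-adapted. For $k=0,\ldots,d$, we
construct a flow $w_k$ on $H_k$ whose outflow at the inner nodes is $b_k$.

At stage $0$ all faces are large, and $b_0(f)=\deg(f)$, $b_0(e)=-2$,
$b_0(v)=0$. We let $w_0$ be $1$ on the arrows leaving faces, and $0$ elsewhere.

Suppose that $w_k$ is known, with $k<d$. By Lemma~\ref{lem:cut} we may apply
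Lemma~\ref{lem:round} to it. By~\eqref{eq:step}, the result is a flow on $H_k$
with outflow $b_{k+1}$. A face of degree $k+1$ now has outflow $0$. All its
arrows point away from it, so they all have weight $0$. For each such face,
replace these arrows by arrows of weight $0$ coming from its vertices. This
turns $H_k$ into $H_{k+1}$ without changing any outflow, and gives $w_{k+1}$.

At stage $d$ all faces are small. For an inner corner $c$, let $m(c)$ be the
weight in $w_d$ of the arrow drawn in $c$. For an inner arc $a$, let $\om(a)$
be $\mu(f_a)$ plus the weight of the arrow drawn on the initial half of $a$.
Let $\om$ vanish on outer arcs. Then (M3) holds, and the equation
$\partial w_d=b_d$ at $f\in F$, at $\{a,-a\}\in E$ and at $v\in V$ becomes,
respectively,
\[
\sum_{c\text{ in }f}m(c)=\mu(f),\qquad \om(a)+\om(-a)=d-2,\qquad
\sum_{a\text{ leaving }v}\big(\om(a)-m(c_a)\big)=d.
\]
These are (M1) and (M2). Lemma~\ref{lem:boundary} then yields a $d$-GS marked
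orientation, which proves (2).

For (3), we first bound the size of $G$. A loop would bound a face of degree
$1$, and the two faces on its sides would contradict
Lemma~\ref{lem:perimeter}. Among three parallel edges, two would form a
non-facial cycle of length $2$. So $G$ has at most $6n$ edges, and each $H_k$
has size $O(n)$. Each of the $d$ rounds thus takes $O(n)$ operations. So do
Lemma~\ref{lem:boundary} and the bijections of Section~\ref{sec:main}, the
labels being propagated by a graph search. Listing the colors of the arcs as in
Section~\ref{sec:woods} takes $O(dn)$ operations.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The rounds of the algorithm do not depend on $d$, which only determines when to
stop. On a simple triangulation, three rounds produce a Schnyder wood. On a
triangulation of the square without separating triangles, four rounds produce a
$4$-GS structure, which encodes a transversal structure~\cite[Sec.~6]{BFL}.
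Neither case requires a shelling order or edge contractions.

The sets $W_1,\ldots,W_d$ of a $d$-GS wood have total size $d(n-1)$, so the
bound $O(dn)$ is optimal if they have to be listed. A labeling or an
orientation consists of only $O(n)$ integers, and we do not know whether one
can be computed in $O(n)$ operations independently of $d$.

\end{document}
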